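\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Discreteness of the degrees of subgroup growth]{Discreteness of the degrees of subgroup growth: $p$-adic analytic and virtually nilpotent groups}
\author{Claude}
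\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only finitely many numbers below any given bound occur as the degree of subgroup growth of a compact $p$-adic analytic group, even when the prime $p$ is allowed to vary. In particular, every degree of a pro-$p$ group of polynomial subgroup growth is isolated. We also show that Shalev's degree of a finitely generated virtually nilpotent group is rational, and that these degrees form a discrete set as well. This answers the questions on rationality and gaps in the degree spectrum for these two classes of groups. The proofs express the degree through integrability thresholds of the equations of non-generating tuples, and use estimates on the number of their solutions modulo $p^k$ that are uniform in $p$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $a_n(G)$ be the number of subgroups of index $n$ in a group $G$. If $G$ is profinite, only open subgroups are counted. When $a_n(G)$ grows at most polynomially, its growth is measured by
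\[
\deg(G)=\limsup_{n\to\infty}\frac{\log\max(1,a_n(G))}{\log n},\qquad
\alpha(G)=\limsup_{n\to\infty}\frac{\log(a_1(G)+\dots+a_n(G))}{\log n}.
\]
The first number is the \emph{degree} of $G$, introduced by Shalev \cite{Sha99}. If $G$ has infinitely many subgroups of finite index, the second is the abscissa of convergence of $\zeta_G(s)=\sum_n a_n(G)n^{-s}$.

This paper is about the values that these invariants can take. We prove that over all compact $p$-adic analytic groups and all finitely generated virtually nilpotent groups, the values are rational and have no accumulation point (Theorem \ref{thmA}). Along the way we obtain a formula for the degree in terms of log canonical thresholds (Theorem \ref{thmB}).

\subsection{Counting subgroups: a single group}
A pro-$p$ group has finite degree if and only if it is $p$-adic analytic \cite{LM91}. A finitely generated residually finite group has finite degree if and only if it is virtually soluble of finite rank \cite{LMS93}.

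If $G$ is compact and $p$-adic analytic, then the index of an open subgroup is a power of $p$ times a bounded integer. Hence $\deg(G)=\alpha(G)$, and this number is rational by work of du Sautoy \cite{dS93}. The number $\alpha(G)$ is also rational for finitely generated nilpotent groups, by du Sautoy and Grunewald \cite{dSG00}, and for their finite extensions, by Sulca \cite{Sul16}. These last two results concern the averages of $a_n(G)$. They do not determine $\deg(G)$, which depends on the largest individual terms.

\subsection{Counting subgroups: varying the group}
Shalev proved that the degree of a finitely generated group never lies in the interval $(1,3/2)$ \cite{Sha99}. His work leads to the following problem; see also the open problems in \cite{LS03}.

\begin{question}\label{question}
Is the degree of a group of polynomial subgroup growth always rational? Are there further gaps in the set of degrees?
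\end{question}

The question is meaningful for finitely generated groups and for pro-$p$ groups, and its second half also for $\alpha$. For pro-$p$ groups, the bottom of the spectrum was studied by Klopsch \cite{Klo03}, who classified the groups of linear subgroup growth. The closest earlier result on the spectrum as a whole is due to du Sautoy and Grunewald: $\alpha$ takes finitely many values on the finitely generated torsion-free nilpotent groups of a given Hirsch length (\cite[Proposition 1.1]{dSG06}, see also the introduction of \cite{Sul21}).

\subsection{Main results}

\begin{theorem}\label{thmA}
Let $\mathcal D$ be the set of all numbers $\deg(G)$ and $\alpha(G)$, where $G$ runs over
\begin{enumerate}
\item the compact $p$-adic analytic groups, for all primes $p$, and
\item the finitely generated virtually nilpotent groups.
\end{enumerate}
Then $\mathcal D\subseteq\Q$, and $\mathcal D\cap[0,C]$ is finite for every $C>0$.
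\end{theorem}

Thus in both classes every degree is followed by a gap. In particular, Theorem \ref{thmA} settles Question \ref{question} for all virtually pro-$p$ groups, with gaps that do not depend on $p$. It does not settle the question for finitely generated soluble groups that are not virtually nilpotent; see Subsection \ref{further}.

\subsubsection{Main difficulties in the proof of Theorem \ref{thmA}}
A bound on the degree bounds the dimension, but it does not bound the complexity of the group. A compact $p$-adic analytic group $G$ is an extension of a uniform pro-$p$ group $U$ by a finite group. The finite group cannot be ignored: $\Z_p$ has degree $0$, while $\Z_p\rtimes\{\pm1\}$ has degree $1$. The usual integrals that count subgroups use one variable in $U$ for each element of $G/U$, and $|G/U|$ is unbounded as $p$ varies, already for $G=\mathrm{SL}_2(\Z_p)$. In addition, their integrands are analytic rather than polynomial.

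For a virtually nilpotent group there is a different issue. The integers $n$ with large $a_n(G)$ need not be powers of one prime. So it is not enough to know the growth in $k$ of the number of subgroups of index $p^k$ for each $p$ separately.

\subsubsection{A formula for the degree}
Let $\fn$ be a Lie algebra of dimension $h\ge1$ over $\Q$, with a chosen basis. For $z\in\fn^{h+1}$, form the matrix whose columns are the left-normed brackets of length at most $h$ in the entries of $z$. Its $h\times h$ minors generate an ideal $\mathfrak a_\fn$ of polynomials on $\fn^{h+1}$. The zeros of $\mathfrak a_\fn$ are the tuples that do not generate $\fn$.

\begin{theorem}[See Theorem \ref{thm:vn} for virtually nilpotent groups]\label{thmB}
Let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length $h\geq1$, with rational Lie algebra $\fn$. Then
\[
\deg(G)=h+1-\lct(\mathfrak a_\fn),
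\]
where $\lct$ is the log canonical threshold. In particular, $\deg(G)$ is rational and depends only on $\fn\otimes\mathbb C$. Moreover, $\deg(G)$ is the largest of the degrees of the pro-$p$ completions of $G$.
\end{theorem}

The fact that $\alpha(G)$ depends only on $\fn\otimes\mathbb C$ is due to Sulca \cite[Theorem B]{Sul21}.

\subsubsection{Sketch of proof of Theorem \ref{thmA}}
Let $G$ be a compact $p$-adic analytic group of dimension $d$.
\begin{enumerate}
\item[(a)] We count subgroups through their generating tuples. Up to bounded factors, the index of the subgroup generated by a tuple is given by explicit minors. This expresses the degree through the integrability thresholds of these minors.
\item[(b)] If $p>d+1$, then $p$-th power maps on $G$ are local isomorphisms. We deduce that only extensions $U\rtimes F$ with $|F|$ prime to $p$ contribute to the degree.
\item[(c)] For $U\rtimes F$, we average over the complements to $U$. This removes the variables indexed by $F$. What remains is a pair of polynomial ideals whose degrees and number of variables depend only on $d$. Such pairs have finitely many thresholds.
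\item[(d)] For each of the finitely many primes $p\le d+1$, the relevant integrals lie in finitely many analytic families, to which we apply cell decomposition.
\end{enumerate}
For virtually nilpotent groups the minors in (a) are polynomials over $\Q$. We bound the number of their zeros modulo $p^k$, uniformly in $p$ and $k$, and multiply over the primes.

\subsection{Further discussion}\label{further}
Several of our tools are well known. Counting subgroups by $p$-adic integrals originates in \cite{GSS88,dS93}, and its relation to random generation is a theme of \cite{Man96}. The proof of Lemma \ref{lem:uniform} combines Denef's formula with the Lang--Weil estimates, as in \cite{AA18}. Lemma \ref{lem:dim} is a standard bound, cf.~\cite{Klo00} and \cite[Theorem 5.6.6]{LS03}.

Discreteness does not hold for every counting problem of this kind. The abscissae of convergence of pro-isomorphic zeta functions of nilpotent groups have infinitely many accumulation points \cite{BKO}.

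Our treatment of abstract groups relies on an Euler product. This is not available for a polycyclic group such as $\Z^e\rtimes_A\Z$ with $A$ hyperbolic, where different primes interact through the orders of $A$ modulo $n$. We make no claim about such groups.

\subsection{Conventions}
\begin{itemize}
\item Subgroups of profinite groups are closed, and generation is topological. Haar measure on a compact group is denoted by $\mu$ and has total mass $1$.
\item We set $\bp=p$ if $p$ is odd, and $\bp=4$ if $p=2$.
\item For a tuple $f=(f_1,\dots,f_l)$ of $p$-adic numbers or functions, $\|f\|=\max_j|f_j|$.
\item $A\asymp B$ means that $A/B$ lies between two positive constants. These may depend on the group, on $p$ and on the real parameter $s$.
\end{itemize}

\section{Preliminaries}

\subsection{Uniform pro-$p$ groups}
A $\Z_p$-Lie lattice $L$ is \emph{powerful} if $[L,L]\subseteq\bp L$. In that case $\{x,y\}=\bp^{-1}[x,y]$ is another Lie bracket on $L$. A pro-$p$ group has \emph{rank} at most $r$ if all its subgroups can be generated by $r$ elements. We use the following facts from \cite[Chapters 3, 4, 6, 8 and 9]{DDMS}.
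\begin{enumerate}
\item[(U1)] A compact $p$-adic analytic group of dimension $d$ has an open normal uniform subgroup. A uniform group of dimension $d$ is torsion-free and has rank $d$.
\item[(U2)] The Hausdorff series $x*y$ turns a powerful Lie lattice into a uniform group, and this is an equivalence of categories. We identify the two objects. Then the $k$-th power of $x$ is $kx$, Haar measure is the additive one, powerful Lie sublattices are subgroups, and uniform subgroups are Lie sublattices. When it is written in terms of $\{\ ,\ \}$, the Hausdorff series has coefficients in $\Z_p$ that tend to $0$.
\item[(U3)] A pro-$p$ group of rank at most $r$ has a powerful characteristic subgroup of index at most $p^{c(r)}$. In a finitely generated powerful pro-$p$ group, the torsion elements form a finite characteristic subgroup. If this subgroup is trivial, then the group is uniform.
\end{enumerate}

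\begin{lem}\label{lem:dim}
A compact $p$-adic analytic group of dimension $d$ has degree at least $(d-1)/6$.
\end{lem}

\begin{proof}
We may assume that $d\geq2$ and that the group is a uniform group $L$. Every lattice $\Lambda$ with $p^{2k}L\subseteq\Lambda\subseteq p^kL$ is powerful, and hence is a subgroup. Put $j=\lfloor d/2\rfloor$. At least $p^{kj(d-j)}$ of these lattices satisfy $p^kL/\Lambda\simeq(\Z/p^k\Z)^j$, and these have index $p^{k(d+j)}$ in $L$. Finally, $j(d-j)/(d+j)\ge(d-1)/6$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $G$ be compact $p$-adic analytic, or finitely generated and virtually nilpotent. Then $G$ has a largest finite normal subgroup $T$. One has $\deg(G)=\deg(G/T)$ and $\alpha(G)=\alpha(G/T)$.
\end{lem}

\begin{proof}
Since $G$ is virtually torsion-free, its finite subgroups have bounded order, so $T$ exists. All subgroups of $G$ can be generated by some fixed number $r$ of elements. Therefore at most $|T|^r$ subgroups $H$ have given $HT$ and $H\cap T$. Since $[HT:H]$ divides $|T|$, the lemma follows.
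\end{proof}

\subsection{Integrability thresholds}
Let $f$ and $g$ be non-zero tuples of polynomials in $n$ variables over a field $K$ of characteristic $0$. By \cite{Hir64}, there is a \emph{log resolution} of $(f,g)$. This is a projective morphism $\pi:Y\to\mathbb A^n_K$, with $Y$ smooth, which is an isomorphism outside $\{f=0\}\cup\{g=0\}$ and has the following properties. The preimage of this set is a simple normal crossings divisor $\bigcup_iE_i$. The ideals generated by $f$ and by $g$ pull back to the ideals of divisors $\sum N_iE_i$ and $\sum M_iE_i$. The Jacobian of $\pi$ has divisor $\sum(\nu_i-1)E_i$. The triples $(N_i,M_i,\nu_i)$ are the \emph{numerical data}. When $g=1$ we omit it. Then all $N_i$ are positive, and $\lct(f)=\min_i\nu_i/N_i$.

\begin{lem}\label{lem:data}
For all $n$ and $D$ there is a finite set $R(n,D)\subseteq\Z^3$ with the following property. Every pair $(f,g)$ as above, of degree at most $D$ and over any field $K$ of characteristic $0$, has a log resolution over $K$ with numerical data in $R(n,D)$.
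\end{lem}

\begin{proof}
Only the linear spans of the two tuples matter, so we may take both of length $\binom{n+D}{D}$. They are then given by a $K$-point of a fixed affine space over $\Q$. Let $S$ be an integral closed subscheme of that space on which neither tuple vanishes identically. A log resolution over the function field of $S$ spreads out to a family of log resolutions, with the same numerical data, over a dense open subset of $S$. Conclude by Noetherian induction.
\end{proof}

For $K=\Q_p$ and a non-empty compact open set $\Omega\subseteq\Q_p^n$, put
\[
c_\Omega(f,g)=\sup\Big\{\sigma\in\mathbb R:\int_\Omega\|f\|^{-\sigma}\|g\|\,dx<\infty\Big\},\qquad c_\Omega(f)=c_\Omega(f,1).
\]
For $\Omega=\Z_p^n$ we use the same notation for non-zero tuples in $\Z_p\langle x\rangle$, the ring of power series whose coefficients lie in $\Z_p$ and tend to $0$. In both cases, the zero set of $f$ has measure zero.

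\begin{lem}\label{lem:threshold}
For polynomial tuples, $c_\Omega(f,g)$ is the minimum of $(\nu_i+M_i)/N_i$ over those $i$ for which $N_i>0$ and $E_i$ has a $\Q_p$-point above $\Omega$. It is infinite if there is no such $i$.
\end{lem}

\begin{proof}
Pull the integral back to the compact set $\pi^{-1}(\Omega)\subseteq Y(\Q_p)$. Near a given point, in suitable coordinates, the integrand is a positive constant times $\prod_i|y_i|^{\nu_i+M_i-\sigma N_i-1}$. The product runs over the divisors through that point.
\end{proof}

\begin{lem}\label{lem:uniform}
Let $f$ be a non-zero tuple of polynomials over $\Q$, and fix a log resolution of $f$ over $\Q$. Let $v_p(k)$ be the measure of $\{x\in\Z_p^n:\|f(x)\|=p^{-k}\}$.
\begin{enumerate}
\item There is $C>0$ such that for almost all $p$ and all $k\geq1$,
\[
v_p(k)\le C\sum_{\substack{(k_i)_i,\ k_i\ge0\\ \sum k_iN_i=k}}p^{-\sum k_i\nu_i}.
\]
\item For each $i$ there is a set of primes $p$ of positive density for which $v_p(jN_i)\ge\frac14p^{-j\nu_i}$ for all $j\ge1$.
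\end{enumerate}
\end{lem}

\begin{proof}
For a set of indices $I$, let $E_I^\circ$ be the set of points of $Y$ that lie on $E_i$ exactly when $i\in I$. Denef's formula (\cite[Theorem 3.1]{Den87}, and \cite{VZ08} for tuples) states that for almost all $p$,
\[
v_p(k)=p^{-n}\sum_I\#E_I^\circ(\F_p)\,(p-1)^{|I|}\sum_{\substack{(k_i)_{i\in I},\ k_i\ge1\\ \sum k_iN_i=k}}p^{-\sum k_i\nu_i}.
\]
Item (1) follows since $\#E_I^\circ(\F_p)=O(p^{n-|I|})$. For (2), choose a number field over which a geometric component of $E_i$ is defined. If $p$ is large and splits completely in that field, then $\#E_{\{i\}}^\circ(\F_p)\ge p^{n-1}/2$ by the Lang--Weil estimates \cite{LW54}. Now keep only the term $I=\{i\}$.
\end{proof}

For the small primes we need an analytic counterpart of Lemma \ref{lem:data}.

\begin{lem}\label{lem:analytic}
Fix $p$, and let $f$ be a tuple in $\Z_p\langle x_1,\dots,x_n,t_1,\dots,t_e\rangle$. As $t$ runs over the points of $\Z_p^e$ with $f(\cdot,t)\neq0$, the threshold $c_{\Z_p^n}(f(\cdot,t))$ takes finitely many values, all in $\Q\cup\{\infty\}$.
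\end{lem}

\begin{proof}
Let $V(t,z)$ be the measure of $\{x\in\Z_p^n:\|f(x,t)\|\le|z|\}$. The threshold equals $\liminf_k(-k^{-1}\log_pV(t,p^k))$. We use the two main theorems of \cite{Clu04}.

By the theorem on parameter integrals, $V$ is a $\Q$-linear combination of products of functions $|u(t,z)|$ and $\ord u(t,z)$, for finitely many subanalytic functions $u$. By the cell decomposition theorem, the domain has a finite partition into cells, each with a center $\gamma(t)$, on which every $u$ either vanishes or satisfies
\[
\ord u(t,z)=\beta(t)+a\ord(z-\gamma(t)).
\]
Here $a\in\Q$ depends only on $u$ and on the cell. Cells of the form $z=\gamma(t)$ can be ignored, since we will fix $t$ and let $z=p^k$ with $k\to\infty$.

Fix $t$. The fibers of the cells above $t$ are semialgebraic subsets of $\Q_p$. So for large $k$, the cell containing $(t,p^k)$ depends only on the class of $k$ modulo some integer. Moreover, $\ord(p^k-\gamma(t))$ either equals $k$ or is eventually constant. Hence, for large $k$ in each class,
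\[
V(t,p^k)=\sum_{b\in B}P_b(k)p^{-bk}.
\]
The real polynomials $P_b$ depend on $t$ and on the class, but the finite set $B\subseteq\Q$ can be chosen to depend only on $f$. The threshold therefore lies in $B\cup\{\infty\}$.
\end{proof}

\section{Counting subgroups through their generators}\label{sec:count}

In this section, $L$ is a uniform pro-$p$ group of dimension $d\ge1$, and $U$ is an open subgroup of $L$. We let $G$ be a profinite group which contains $U$ as an open normal subgroup. Let $b_k(G,U)$ be the number of subgroups $H\leq G$ of index $p^k$ with $HU=G$. Denote by $\delta(G,U)\in[-\infty,\infty]$ the abscissa of convergence of $\sum_kb_k(G,U)p^{-ks}$. Sorting the open subgroups $H$ according to $HU$ gives
\begin{equation}\label{eq:max}
\deg(G)=\alpha(G)=\max_{U\le G'\le G}\delta(G',U).
\end{equation}
Our goal is to express $\delta(G,U)$ through an integrability threshold.

For a finite tuple $z$ in $L$, let $W(z)$ be the subgroup that it generates. Let $\Lambda(z)$ be the $\Z_p$-span of the left-normed brackets of length at most $d$ in its entries. Let $\Delta(z)$ be the tuple of $d\times d$ minors of these brackets, in a fixed basis of $L\otimes\Q_p$. These minors are polynomials in $z$ of degree at most $d^2$.

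\begin{lem}\label{lem:sandwich}
There is $c=c(d)$ such that $p^c\Lambda(z)\subseteq W(z)\subseteq p^{-c}\Lambda(z)$ for every $z$. Consequently, $W(z)$ is open if and only if $\Delta(z)\ne0$, and then $[L:W(z)]\asymp\|\Delta(z)\|^{-1}$.
\end{lem}

\begin{proof}
Let $\Lambda^+$ be the $\Z_p$-subalgebra of $(L,\{\ ,\ \})$ generated by $z$. The Lie algebra $\Lambda^+/p\Lambda^+$ has dimension at most $d$ and is generated by the image of $z$. The span of the left-normed brackets of length at most $j$ grows strictly with $j$ until it is the whole algebra, so length $d$ suffices. By Nakayama's lemma, $\Lambda^+\subseteq\bp^{1-d}\Lambda(z)$. For the original bracket, $\Lambda^+$ is powerful. Hence it is a subgroup, and $W(z)\subseteq\Lambda^+$.

Conversely, $W(z)$ is torsion-free of rank at most $d$. By (U3) it has a uniform normal subgroup $W_0$ of index at most $p^{c_1}$, with $c_1=c_1(d)$. By (U2), $W_0$ is a Lie sublattice of $L$. It contains $p^{c_1}z_i$ for each entry $z_i$ of $z$, so $p^{c_1d}\Lambda(z)\subseteq W_0\subseteq W(z)$.

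The last assertion follows by comparing the measures of $W(z)$ and $\Lambda(z)$.
\end{proof}

Put $Q=G/U$ and $m=|Q|+d$. Choose representatives $t_q\in G$ for $q\in Q$, with $t_1=1$. For
\[
x=((y_q)_{q\in Q},u_1,\dots,u_d)\in U^m,
\]
let $H(x)$ be the subgroup generated by the elements $g_q=y_qt_q$ and $u_1,\dots,u_d$.

\begin{lem}\label{lem:count}
For every $k\ge0$,
\[
\tfrac14\,p^{-mk}b_k(G,U)\le\mu\{x\in U^m:[G:H(x)]=p^k\}\le p^{-mk}b_k(G,U).
\]
\end{lem}

\begin{proof}
We always have $H(x)U=G$. Let $H$ have index $p^k$ and satisfy $HU=G$, and put $W=H\cap U$. The set of $x$ with $H(x)\subseteq H$ is a product of $m$ cosets of $W$, so it has measure $p^{-mk}$. On this set, $H(x)=H$ whenever $u_1,\dots,u_d$ generate $W$. The Frattini quotient of $W$ has dimension at most $d$, so this happens with conditional probability at least $\prod_{j\ge1}(1-p^{-j})>1/4$.
\end{proof}

Conjugation by $t_q$ acts on $U$ through a Lie algebra automorphism $A_q$ of $L\otimes\Q_p$. Put $c_{q,q'}=t_qt_{q'}t_{qq'}^{-1}\in U$. Let $z(x)$ be the tuple consisting of the elements
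\begin{equation}\label{eq:schreier}
\begin{aligned}
g_qg_{q'}g_{qq'}^{-1}&=y_q*A_q(y_{q'})*c_{q,q'}*(-y_{qq'}),\\
g_qu_ig_q^{-1}&=y_q*A_q(u_i)*(-y_q),
\end{aligned}
\end{equation}
for $q,q'\in Q$ and $1\le i\le d$. Set $f_G(x)=\Delta(z(x))$. We will only use two cases. Either $U=L$, and then $f_G$ is a tuple in $\Z_p\langle x\rangle$ with respect to a basis of $L$, by (U2). Or $L$ is nilpotent, and then $f_G$ is a tuple of polynomials.

\begin{prop}\label{prop:delta}
One has $H(x)\cap U=W(z(x))$. In the two cases above, $f_G\neq0$ and
\[
\delta(G,U)=m-c_{U^m}(f_G).
\]
\end{prop}

\begin{proof}
Write $W=W(z(x))$. Taking $q=q'=1$ in \eqref{eq:schreier} shows that $g_1\in W$. So the closed set $\bigcup_qWg_q\subseteq H(x)$ contains $1$. By \eqref{eq:schreier}, it is stable under right multiplication by all $g_{q'}$ and $u_i$. A non-empty closed subsemigroup of a profinite group is a subgroup, so this set equals $H(x)$. Its intersection with $U$ is $Wg_1=W$.

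By Lemma \ref{lem:sandwich}, $H(x)$ is open exactly when $f_G(x)\ne0$, and then $[G:H(x)]\asymp\|f_G(x)\|^{-1}$. Some $x$ has $H(x)=G$, so $f_G\ne0$. Lemma \ref{lem:count} now gives, for real $s$,
\[
\sum_kb_k(G,U)p^{-ks}\asymp\int_{U^m}\|f_G(x)\|^{s-m}\,dx.\qedhere
\]
\end{proof}

\section{Discreteness of the set of degrees}

\subsection{Statements, and proof of Theorem \ref{thmA}}

\begin{thm}\label{thm:padic}
For every $d$ there is a finite set of rational numbers that contains the degree of every compact $p$-adic analytic group of dimension $d$, for every prime $p$.
\end{thm}

Next, let $G$ be an infinite finitely generated virtually nilpotent group. Let $\Gamma$ be a torsion-free nilpotent normal subgroup of finite index, with Hirsch length $h$. We regard $\Gamma$ as a subgroup of $(\fn,*)$, where $\fn$ is its rational Lie algebra, and we fix a basis of $\fn$.

For $\Gamma\le G'\le G$, put $m(G')=[G':\Gamma]+h$. Choose coset representatives of $\Gamma$ in $G'$, with $t_1=1$. The formulas \eqref{eq:schreier}, with $d=h$, then define a tuple $f_{G'}$ of polynomials on $\fn^{m(G')}$. They have rational coefficients and degree at most $h^3$. Let $G_p$ be the completion of $G$ with respect to those normal subgroups of $G$ that are contained in $\Gamma$ with $p$-power index.

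\begin{thm}\label{thm:vn}
Each $f_{G'}$ is non-zero. For each $G'$, choose a log resolution of $f_{G'}$ over $\Q$. Then
\[
\deg(G)=\max\Big(m(G')-\frac{\nu_i}{N_i}\Big),\qquad
\alpha(G)=\max\Big(m(G')-\frac{\nu_i-1}{N_i}\Big),
\]
where the maxima run over all $G'$ and all numerical data $(N_i,\nu_i)$ of the corresponding resolution. Moreover, $\deg(G)=\max_p\deg(G_p)$.
\end{thm}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thmA}]
Finite groups contribute only the value $0$, and $\deg(G)\leq\alpha(G)$ always holds. So it is enough to show that the infinite groups in question with $\deg(G)\le C$ contribute finitely many values, all rational. If $G$ is $p$-adic analytic, then its dimension is at most $6C+1$ by Lemma \ref{lem:dim}, and Theorem \ref{thm:padic} applies.

Let $G$ be virtually nilpotent. Lemma \ref{lem:dim}, applied to any $G_p$, gives $h\le6C+1$. By Lemma \ref{lem:finite}, we may assume that $G$ has no non-trivial finite normal subgroup. Then its Fitting subgroup is torsion-free, and we take it as $\Gamma$.

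We claim that $[G:\Gamma]\le3^{h^2}$. Let $K\supseteq\Gamma$ be the kernel of the action of $G$ on $\fn/[\fn,\fn]$. It acts trivially on all lower central factors of $\fn$. Therefore $\Gamma$ lies in the $h$-th term of the upper central series of $K$, which thus has finite index in $K$. By Baer's theorem, the $(h+1)$-st term of the lower central series of $K$ is finite. It is normal in $G$, and hence trivial. So $K$ is nilpotent, and $K=\Gamma$. It follows that $G/\Gamma$ is a finite subgroup of $\GL_e(\Z)$ for some $e\le h$. Such a group embeds in $\GL_e(\F_3)$, which proves the claim.

The numbers $m(G')$, and the degrees and numbers of variables of the tuples $f_{G'}$, are now bounded in terms of $C$. Apply Theorem \ref{thm:vn} to the resolutions given by Lemma \ref{lem:data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\Gamma=G$ in Theorem \ref{thm:vn}. Then $m(G)=h+1$, and $z(x)$ consists of $y_1$ and the elements $y_1*u_i*(-y_1)$. The map $x\mapsto z(x)$ is a polynomial automorphism of $\fn^{h+1}$, so $\lct(f_G)=\lct(\mathfrak a_\fn)$. The ideal $\mathfrak a_\fn$ does not depend on the basis, and log canonical thresholds are unchanged by extension of the ground field.
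\end{proof}

\subsection{Virtually nilpotent groups}

\begin{proof}[Proof of Theorem \ref{thm:vn}]
Fix $G'$, and write $m=m(G')$ and $f=f_{G'}$. Let $b(n)$ be the number of subgroups $H\le G'$ of index $n$ with $H\Gamma=G'$. Then $\zeta_G(s)$ is the sum over $G'$ of the series $[G:G']^{-s}\sum_nb(n)n^{-s}$.

The finite quotients of $\Gamma$ are direct products of their Sylow subgroups. It follows that $b$ is multiplicative, and that $b(p^k)=b_k(G'_p,\Gamma_p)$; see \cite{dSMS99}. Here the pro-$p$ completion $\Gamma_p$ is a compact open subgroup of $(\fn\otimes\Q_p,*)$.

We first consider an arbitrary prime $p$. The $\Z_p$-subalgebra generated by $\Gamma_p$ under the bracket $\bp^{-1}[\ ,\ ]$ is a lattice, because $\fn$ is nilpotent. It is powerful for the original bracket. So Section \ref{sec:count} applies with $U=\Gamma_p$, and in particular $f\ne0$. Put $\delta=m-\lct(f)$. Proposition \ref{prop:delta} and Lemma \ref{lem:threshold} give
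\begin{equation}\label{eq:allp}
\delta(G'_p,\Gamma_p)\le\delta\qquad\text{for every }p.
\end{equation}

For almost all $p$ more is true. The group $\Gamma_p$ is the $\Z_p$-span of the chosen basis, and its subgroups are exactly its $\Z_p$-subalgebras. Indeed, the Hausdorff formula and its inversion formulas have only finitely many primes in their denominators (cf.~\cite[Section 4]{GSS88}). Thus $W(z)=\Lambda(z)$ and $[G'_p:H(x)]=\|f(x)\|^{-1}$. In the notation of Lemma \ref{lem:uniform}, Lemma \ref{lem:count} becomes
\begin{equation}\label{eq:goodp}
p^{mk}v_p(k)\le b(p^k)\le4p^{mk}v_p(k)\qquad\text{for almost all $p$ and all $k$.}
\end{equation}
If $f$ generates the unit ideal, then \eqref{eq:allp} and \eqref{eq:goodp} show that $b$ has finite support, and $G'$ can be ignored. This does not happen for $G'=\Gamma$, as then $f(0)=0$. From now on we assume that $f$ does not generate the unit ideal.

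\emph{The degree.} Let $J$ be the number of divisors in the resolution. By \eqref{eq:goodp} and Lemma \ref{lem:uniform}(1),
\[
b(p^k)\le4C(k+1)^Jp^{\delta k}
\]
for almost all $p$ and all $k\geq1$. For the remaining primes, \eqref{eq:allp} gives $b(p^k)=O_\varepsilon(p^{(\delta+\varepsilon)k})$. Multiplicativity and the divisor bound yield $b(n)=O_\varepsilon(n^{\delta+2\varepsilon})$.

Conversely, choose $i$ with $\nu_i/N_i=\lct(f)$, and a large prime $p$ as in Lemma \ref{lem:uniform}(2). Then $b(p^k)\ge\frac14p^{\delta k}$ for every positive multiple $k$ of $N_i$. Taking the maximum over $G'$, we obtain the formula for $\deg(G)$. By \eqref{eq:max} we also obtain $\deg(G)=\max_p\deg(G_p)$.

\emph{The abscissa.} For real $s$, put $e_i=N_i(s-m)+\nu_i$. Suppose that $e_i\ge1+\eta$ for all $i$, with $\eta>0$. Then $s>\delta$, so every Euler factor of $\sum b(n)n^{-s}$ converges by \eqref{eq:allp}. For almost all $p$ we have
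\[
\sum_{k\ge1}b(p^k)p^{-ks}\le4C\Big(\prod_i(1-p^{-e_i})^{-1}-1\Big)=O(p^{-1-\eta}),
\]
so the Euler product converges. If $e_i\le1$ for some $i$, then $b(p^{N_i})p^{-N_is}\ge1/(4p)$ for a set of primes of positive density, and the series diverges. Its abscissa is therefore $\max_i(m-(\nu_i-1)/N_i)$, as required.
\end{proof}

\subsection{Compact $p$-adic analytic groups}
It remains to prove Theorem \ref{thm:padic}. We assume that $d\geq1$, and treat large and small primes separately.

\subsubsection{Large primes}
The first step removes from \eqref{eq:max} all $G'$ for which $p$ divides $[G':U]$.

\begin{prop}\label{prop:reduce}
Let $G$ be a compact $p$-adic analytic group of dimension $d<p-1$, and let $U$ be an open normal uniform subgroup. Then
\[
\deg(G)=\max\{\delta(G',U):U\le G'\le G,\ p\nmid[G':U]\}.
\]
\end{prop}

\begin{proof}
Let $e$ be the largest power of $p$ dividing $[G:U]$, and define $\theta:G\to G$ by $\theta(g)=g^e$. After right translations, the differential of $\theta$ at $g$ is
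\[
1+\Ad(g)+\dots+\Ad(g)^{e-1}.
\]
The eigenvalues of $\Ad(g)$ have degree at most $d$ over $\Q_p$. A non-trivial $p$-power root of unity has degree at least $p-1$. So the differential is invertible, and $\theta$ is a local analytic isomorphism. Since $G$ is compact, there is $C>0$ such that $\mu(\theta^{-1}(S))\le C\mu(S)$ for all measurable $S\subseteq G$. In particular:
\begin{equation}\label{eq:cosets}
\text{for every open subgroup $W$, the set $\theta^{-1}(W)$ contains at most $C$ cosets $gW$.}
\end{equation}

Let $H\le G$ be open, and put $W=H\cap U$. Let $H^+/W$ be the subgroup of $H/W$ generated by the elements of $p$-power order, and let $P/W$ be a Sylow $p$-subgroup of $H/W$. The Frattini argument gives $H=H^+N_H(P)$. The finite group $N_H(P)/P$ has order prime to $p$. By the Schur--Zassenhaus theorem, $N_H(P)=P\rtimes F$ for a finite group $F$. Hence $H=H^+F$. To each $H$ we assign one such subgroup $H'=WF$. It satisfies
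\[
H'\cap U=W,\qquad p\nmid[H'U:U],\qquad[H:H']\le[G:U].
\]

Since $H/W$ embeds in $G/U$, each of its elements of $p$-power order is a coset contained in $\theta^{-1}(W)$. The group $H$ is generated by $H'$ and these cosets. By \eqref{eq:cosets}, the map $H\mapsto H'$ is therefore at most $2^C$-to-one. So for $s\geq 0$, the series $\zeta_G(s)$ converges if and only if its subseries over the subgroups $H'$ with $p\nmid[H'U:U]$ does.
\end{proof}

\begin{rem}
For a pro-$p$ group of dimension $d<p-1$, Proposition \ref{prop:reduce} says that $\deg(G)=\deg(U)$. This can fail for $d=p-1$, as the pro-$2$ group $\Z_2\rtimes\{\pm1\}$ shows.
\end{rem}

The order of $G'/U$ is still unbounded. The next proposition replaces Proposition \ref{prop:delta} by a formula in which this order plays no role.

\begin{prop}\label{prop:coprime}
Let $L$ be a uniform pro-$p$ group of dimension $d$, and let $G=L\rtimes F$, with $F$ finite of order prime to $p$. Then there are non-zero tuples $f$ and $g$ of polynomials over $\Q_p$, in $d^2$ variables and of degree at most $d^2$, such that
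\[
\delta(G,L)=d+1-c_{L^d}(f,g).
\]
\end{prop}

\begin{proof}
The fixed points $L^F$ form a saturated Lie sublattice of $L$. It is therefore powerful, and is a uniform group.

Let $X$ be the set of complements to $L$ in $G$. By the Schur--Zassenhaus theorem, $L$ acts transitively on $X$ by conjugation. The stabilizer of $F$ is $L^F$. Let $\rho$ be the invariant probability measure on $X\simeq L/L^F$.

Let $H$ be an open subgroup with $HL=G$, and put $W=H\cap L$. By the same theorem, the members of $X$ contained in $H$ form a single non-empty $W$-orbit $X_H$. If $F\subseteq H$, then
\[
\rho(X_H)=\mu(W*L^F)=\frac{[L^F:W^F]}{[L:W]}.
\]
Summing over all open $H$ with $HL=G$, we have
\[
\sum_H[G:H]^{-s}=\int_X\ \sum_{H\supseteq F'}\frac{[G:H]^{-s}}{\rho(X_H)}\,d\rho(F').
\]
The integrand is invariant under conjugation, so it equals its value at $F'=F$. The open subgroups containing $F$ correspond to the $F$-invariant open subgroups $W$ of $L$. We get
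\begin{equation}\label{eq:mass}
\sum_kb_k(G,L)p^{-ks}=\sum_{W}\frac{[L:W]^{1-s}}{[L^F:W^F]},
\end{equation}
where $W$ runs over these subgroups.

For $z\in L^d$, let $Fz$ be the tuple of all $\phi(z_i)$, with $\phi\in F$ and $1\leq i\leq d$. Let $W$ be open and $F$-invariant. If $W(Fz)=W$, then $z\in W^d$. Conversely, $W(Fz)=W$ whenever $z$ generates $W$. As in Lemma \ref{lem:count}, the set $\{z:W(Fz)=W\}$ thus has measure between $\frac14[L:W]^{-d}$ and $[L:W]^{-d}$.

Put $f(z)=\Delta(Fz)$. By Lemma \ref{lem:sandwich}, $[L:W(Fz)]\asymp\|f(z)\|^{-1}$. Let $\mathrm{pr}=|F|^{-1}\sum_{\phi\in F}\phi$ be the projection of $L$ onto $L^F$. The lattice $\Lambda(Fz)$ is $F$-invariant, so its intersection with $L^F$ is $\mathrm{pr}\,\Lambda(Fz)$. Intersecting the inclusions of Lemma \ref{lem:sandwich} with $L^F$ gives
\[
p^c\,\mathrm{pr}\,\Lambda(Fz)\subseteq W(Fz)^F\subseteq p^{-c}\,\mathrm{pr}\,\Lambda(Fz).
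\]
Apply $\mathrm{pr}$ to the brackets that span $\Lambda(Fz)$, and let $g(z)$ be the tuple of their minors of size $\operatorname{rank}L^F$, in a basis of $L^F$. If $L^F=0$, take $g=1$. Then $[L^F:W(Fz)^F]\asymp\|g(z)\|^{-1}$.

Both $f$ and $g$ are non-zero when $z$ is a basis of $L$. Their lengths depend on $F$, but their degrees are at most $d^2$. By the above estimates, \eqref{eq:mass} is comparable to
\[
\int_{L^d}\|f(z)\|^{s-d-1}\|g(z)\|\,dz,
\]
and the proposition follows.
\end{proof}

\subsubsection{Small primes}

\begin{prop}\label{prop:small}
For fixed $p$ and $d$, the degrees of the compact $p$-adic analytic groups of dimension $d$ form a finite set of rational numbers.
\end{prop}

\begin{proof}
By Lemma \ref{lem:finite}, we may assume that $G$ has no non-trivial finite normal subgroup. We first show that $G$ then has a uniform normal subgroup whose index is bounded in terms of $p$ and $d$.

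Let $L_0$ be any open normal uniform subgroup, and let $K$ be the kernel of $\Ad:G\to\GL(L_0)$. This is the centralizer of $L_0$. So $K\cap L_0$ is central and of finite index in $K$, and $[K,K]$ is finite by Schur's theorem. Being normal in $G$, it is trivial. The torsion subgroup of the abelian group $K$ is trivial for the same reason. Hence $K\simeq\Z_p^j$ with $j\le d$.

The group $1+\bp\End(L_0)$ is uniform of dimension $d^2$. Its preimage in $G$ is thus a normal pro-$p$ subgroup, of rank at most $d+d^2$ and index at most $\bp^{d^2}$. By (U3), this preimage has a powerful characteristic subgroup $L$ of bounded index. The torsion subgroup of $L$ is finite and normal in $G$, so $L$ is uniform.

We now apply \eqref{eq:max} and Proposition \ref{prop:delta} with $U=L$. There are finitely many possibilities for the abstract group $Q=G'/L$, and we fix one. Choose a basis of $L$. Let $t\in\Z_p^e$ list the structure constants of $\{\ ,\ \}$, the entries of the matrices $A_q$, and the coordinates of the elements $c_{q,q'}$. By (U2) and \eqref{eq:schreier}, there is a single tuple $f$ in $\Z_p\langle x,t\rangle$, depending only on $p$, $d$ and $Q$, such that $f_{G'}=f(\cdot,t)$. By Lemma \ref{lem:analytic}, $\delta(G',L)$ takes finitely many values, all in $\Q\cup\{-\infty\}$.
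\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
Proposition \ref{prop:small} covers the finitely many primes $p\le d+1$. Let $p>d+1$. By Proposition \ref{prop:reduce} and the Schur--Zassenhaus theorem, $\deg(G)=\delta(U\rtimes F,U)$ for some finite group $F$ of order prime to $p$. Proposition \ref{prop:coprime} and Lemmas \ref{lem:data} and \ref{lem:threshold} then show that
\[
\deg(G)\in\Big\{d+1-\frac{\nu+M}{N}\ :\ (N,M,\nu)\in R(d^2,d^2),\ N>0\Big\}.
\]
This finite set does not depend on $p$.
\end{proof}

\end{document}
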